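\documentclass[twoside,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ho}{\operatorname{hocolim}}
\newcommand{\hof}{\operatorname{hofiber}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Caps}{\mathrm{Cap}}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}
\title[Cobordism categories with prescribed components]{On the homotopy type of cobordism categories of surfaces with prescribed components}
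\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a set of topological types of connected oriented surface cobordisms that contains the cylinder and is closed under gluing, and let $\C_S$ be the topological cobordism category of surfaces whose components have types in $S$. We describe the infinite loop space associated with $\C_S$ for every $S$. Raptis's homotopy fiber sequence is the case where $S$ consists of the cylinder and one surface without outgoing boundary. If $S$ contains a surface with at least two incoming and two outgoing circles, the answer is a cyclic modification of the Madsen--Tillmann space times a free infinite loop space coming from the closed surfaces. The remaining cases are described by cofiber sequences, which involve, among others, the spectra $MTSO(2)\wedge K(\Z/r,2)$.
\end{abstract}
\maketitle

\section{Introduction}

The cobordism category $\C$ of oriented surfaces has closed oriented $1$-manifolds as objects, and its morphism spaces are unions of the moduli spaces $B\Diff_\partial(W)$. Two quite different kinds of result are known about its subcategories. Tillmann \cite{Ti} related the positive boundary subcategory to the stable mapping class group, and Galatius, Madsen, Tillmann and Weiss \cite{GMTW} showed that both this subcategory and $\C$ have classifying space
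\[ Z:=\Omega^{\infty-1}MTSO(2). \]
At the other extreme, Raptis \cite{Ra} allowed only cylinders and surfaces of one genus $g$ with $d$ incoming circles and no outgoing ones. For the resulting category $\mathcal A_{g,d}$ he obtained a homotopy fiber sequence
\begin{equation}\label{raptis}
QB\Diff^+(\Sigma_g^{(d)})_+\to QBSO(2)_+\to B\mathcal A_{g,d},
\end{equation}
where $\Sigma_g^{(d)}$ is a closed surface with $d$ unordered marked points. Each of these categories is defined by a list of permitted components. Here we treat all such lists.

A connected cobordism has \emph{type} $(g,m,n)$ if it has genus $g$, $m$ incoming circles (inputs) and $n$ outgoing circles (outputs). A set $S$ of types is \emph{admissible} if it contains the cylinder $(0,1,1)$ and the cobordisms whose components have types in $S$ are closed under composition. These cobordisms form a symmetric monoidal category $\C_S$. Let $\K(S)$ be the connective spectrum of the group completion of $B\C_S$. If $S$ contains a type with exactly one of $m,n$ equal to zero, as in \eqref{raptis}, then $\pi_0B\C_S$ is a group and $B\C_S\simeq\Omega^\infty\K(S)$.

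The closed surfaces are separated off by a cofiber sequence (Proposition \ref{closed})
\begin{equation}\label{closedseq}
\K^\circ(S)\to\K(S)\to\bigvee_{(g,0,0)\in S}\Sigma^{\infty+1}C_g .
\end{equation}
Here $C_g$ is the mapping cone of $(F_g)_+\to B\Diff^+(\Sigma_g)_+$, and $F_g$ is the classifying space of the category of non-trivial factorisations in $\C_S$ of a closed surface of genus $g$. Our main result describes $\K^\circ(S)$. Up to reversing the direction of all cobordisms, every admissible set is of one of three kinds (Lemma \ref{trichotomy}).

\smallskip
\noindent\textit{Branched sets: some type has $m,n\geq2$.} Put
\[ L=\{(a,e)\in\Z^2: a\equiv e \bmod 2\},\qquad \lambda(g,m,n)=(m-n,\,2-2g-m-n)\in L, \]
and let $\Lambda(S)\leq L$ be generated by the values of $\lambda$ on the non-closed types of $S$. Let $\M$ be the connective spectrum of $Z$, so that $\pi_0\M=0$ and $\pi_1\M=\Z$. For $\Lambda\leq L$, let $\M_\Lambda$ be the fiber of the map $\M\to\Sigma H(L/\Lambda)$ that sends a generator of $\pi_1$ to $(0,2)$. Each component of $\Omega^\infty\M_\Lambda$ is a cyclic covering of $Z$. We prove that $\K^\circ(S)\simeq\M_{\Lambda(S)}$ and that \eqref{closedseq} splits (Theorem \ref{branched}):
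\begin{equation}\label{mainbranched}
\K(S)\simeq\M_{\Lambda(S)}\vee\bigvee_{(g,0,0)\in S}\Sigma^{\infty+1}C_g .
\end{equation}

\noindent\textit{Rooted sets: all types have $n\leq1$.} Let $O\subseteq S$ consist of the types with $n=1$. We call $O$ \emph{merging} if it has a type with $m\geq2$, and we call the types $(g,d,0)$ with $d\geq1$ \emph{caps}. There is a cofiber sequence (Theorem \ref{rooted})
\begin{equation}\label{mainrooted}
\bigvee\Sigma^\infty (X_{g,d})_+\to\K(O)\to\K^\circ(S),
\end{equation}
with one summand for each class of caps of $S$ in $L/\Lambda(O)$, whose terms are as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
 & $O$ & $\K(O)$ & $X_{g,d}$\\ \hline
(a) & the cylinder & $\Sigma^\infty BSO(2)_+$ & $B\Diff^+(\Sigma_g^{(d)})$\\
(b) & all $m=1$, $h>0$ & $\Sigma^\infty(Z_h)_+$ & $Z_{h,d}$\\
(c) & merging, $h=0$ & $MTSO(2)\wedge K(\Z/r,2)$ & $\Map_d(\Sigma_g,K(\Z/r,2))_{h\Diff^+}$\\
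(d) & merging, $h>0$ & $\M_{\Lambda(O)}$ & a point
\end{tabular}
\end{center}
The integers $h$ and $r$ are the greatest common divisors of the genera and of the numbers $m-1$ in $O$. The space $Z_h$ is the connected $h$-fold covering of $Z$, and $Z_{h,d}$ is a component of the homotopy fiber of the sum map $E\Sigma_d\times_{\Sigma_d}Z_h^d\to Z$. In (c) we take the maps of degree $d$ modulo $r$ and form homotopy orbits under $\Diff^+(\Sigma_g)$. One case (e) remains, in which $O$ is not merging and has a type with $m=0$. There we obtain a similar cofiber sequence for $\K(S)$, whose first term is described by a filtration with explicit quotients and not by a closed formula.

\smallskip
\noindent\textit{Linear sets: all types have $m+n\leq2$, and both $(m,n)=(2,0)$ and $(0,2)$ occur.} Let $S^{\rm in}$ consist of the types with $m\geq1$. It is a rooted set of kind (a) or (b), and we prove (Theorem \ref{linear}) that
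\begin{equation}\label{mainlinear}
\K(S^{\rm in})\xrightarrow{\ \simeq\ }\K^\circ(S).
\end{equation}

When every type has an input, as in \cite{Ra}, neither the spaces $C_g$ nor case (e) occur, so \eqref{mainbranched} and the table cover all positive boundary categories. The sequence \eqref{raptis} is row (a) with a single cap. If we allow cylinders and all surfaces of genus at least $100$ having an input, then $B\C_S\simeq Z$, although there is no disc or pair of pants in $\C_S$. The category generated by the surface of type $(0,3,1)$ has spectrum $MTSO(2)\wedge K(\Z/2,2)$. For the category of all surfaces without disc or sphere components we obtain $B\C_S\simeq Z\times Q(\bigvee_{g\geq1}\Sigma C_g)$. We do not compute the spaces $C_g$ further; if $\Sigma_g$ cannot be cut in $\C_S$, then $C_g$ is $B\Diff^+(\Sigma_g)_+$ itself.

The closest work since \cite{Ra} is that of Steinebrunner \cite{St1}, who proved decomposition and surgery theorems for labelled cospan categories, such as categories of surfaces taken up to diffeomorphism. The sequence \eqref{closedseq} is the topological analogue of his decomposition theorem. He has also studied a filtration of the whole surface theory by genus \cite{St2}. The categories $\C_S$ are $\infty$-properads in the sense of Barkan and Steinebrunner \cite{BS}, and we use their observation that the nerve is degreewise free. Our telescope arguments follow \cite{McDS,Ti,GMTW}, and the use of derived indecomposables in case (c) follows \cite{GKRW}. The surgery moves of \cite{GMTW,St1} change the types of components and need not preserve $S$. We use instead a construction that replaces marked parts of a cobordism by one connected surface of large genus.

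\medskip
\noindent\textit{Organisation of the paper.} Section \ref{sec2} contains three lemmas on homotopy colimits. In section \ref{sec3}, we construct the spectra, prove \eqref{closedseq} and give a criterion for recognising $\M_\Lambda$. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} deal with rooted, linear and branched sets respectively.

\section{Preliminaries on Homotopy Colimits}\label{sec2}

\subsection{Telescopes}
Categories are $\infty$-categories, all constructions are derived, and homology has integral coefficients. For a presheaf of spaces $G$ and a covariant functor $F$ on a category $\mathcal P$, we write $G\otimes_{\mathcal P}F$ for the two-sided bar construction and $|G|=G\otimes_{\mathcal P}*$ for the homotopy colimit. The bar construction preserves objectwise homology equivalences, and $\mathcal P(-,x)\otimes_{\mathcal P}F\simeq F(x)$. Given $f:B\mathcal P\to Y$ and $z\in Y$, the space $\Path(f-,z)\otimes_{\mathcal P}F$ is the homotopy fiber of $\ho F\to Y$.

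\begin{lemma}\label{ore}
Let $f:B\mathcal P\to Y$ be a map, $x_0\to x_1\to\cdots$ a sequence in $\mathcal P$, and $T=\ho_k\mathcal P(-,x_k)$. Suppose that each map $T(y)\to\Path(fy,fx_0)$ is a homology equivalence onto a union $T'(y)$ of components, and that $\pi_0T$ takes all morphisms to bijections. Then $|T'|$ is an acyclic component of $\hof(f)$. For every covariant $F$, the space $\ho_kF(x_k)$ maps by a homology equivalence to the part of $\hof(\ho F\to Y)$ over this component.
\end{lemma}
\begin{proof}
By the second hypothesis, the complement of $T'$ in $\Path(f-,fx_0)$ is also a subpresheaf. So $|T'|$ is a union of components of $\hof(f)$, and the part over it is $T'\otimes F$. The map $\ho_kF(x_k)\simeq T\otimes F\to T'\otimes F$ is a homology equivalence. Taking $F=*$ shows that $|T'|$ is acyclic.
\end{proof}

Suppose that $s$ is an endofunctor of $\mathcal P$ and that $G$ is equipped with a map $G\to Gs$. We write $|G|_\infty$ for the telescope of the self-map $|G|\to|Gs|\to|G|$.

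\begin{lemma}\label{shift}
Let $G\to G'$ be a map of presheaves so equipped. If the map $\ho_kG(s^ky)\to\ho_kG'(s^ky)$ is a homology equivalence for every $y$, then so is $|G|_\infty\to|G'|_\infty$.
\end{lemma}
\begin{proof}
Let $J$ be the cofiber of $C_*G\to C_*G'$. The $k$-th iterate of the self-map of $|J|$ factors as $|J|\to|Js^k|\to|J|$, and $\ho_k|Js^k|\simeq|\ho_kJs^k|\simeq0$. Hence every homology class of $|J|$ is killed by some iterate.
\end{proof}

\subsection{Acyclic maps}
A map is \emph{acyclic} if its homotopy fibers are acyclic, or equivalently if all its base changes are homology equivalences.

\begin{lemma}\label{simplices}
Let $Y$ be a simplicial space, $X$ a semi-simplicial space and $X\to Y$ a semi-simplicial map. If $X_\sigma=X\times_Y\Delta^p$ has acyclic realisation for every simplex $\sigma:\Delta^p\to Y$, then $|X|\to|Y|$ is acyclic.
\end{lemma}
\begin{proof}
We have $Y\simeq\ho_\sigma\Delta^p$, and homotopy colimits of spaces commute with base change. So the map is $\ho_\sigma|X_\sigma|\to\ho_\sigma *$. Its base change along a map with fibers $P_\sigma$ is the homology equivalence $\ho_\sigma(|X_\sigma|\times P_\sigma)\to\ho_\sigma P_\sigma$.
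\end{proof}

\section{The Cobordism Categories $\C_S$}\label{sec3}

\subsection{Admissible sets}
An integer $a\geq0$ also denotes a union of $a$ circles. A type with $m,n\geq1$ is called a \emph{through} type. An admissible set is closed under gluing some outputs of one type to inputs of another. The invariant $\lambda(W)=(m-n,\chi(W))$ makes sense for all cobordisms and is additive under composition and disjoint union.

\begin{lemma}\label{trichotomy}
Every admissible set is branched, rooted, the reverse of a rooted set, or linear.
\end{lemma}
\begin{proof}
Suppose that $S$ is none of the first three. It contains types $u$ and $v$ with $m(u)\geq2$ and $n(v)\geq2$. If there were a through type $u'$ with $m(u')\geq2$, then gluing an output of $v$ to $u'$, and an output of the result to a second copy of $u'$, would give a type with $m,n\geq2$. So all through types have $m=1$, and by symmetry $n=1$. Gluing $v$ to $u$ along one circle gives a through type with $m(u)-1+m(v)$ inputs and $n(v)-1+n(u)$ outputs. Hence every such $u$ has $(m,n)=(2,0)$ and every such $v$ has $(m,n)=(0,2)$.
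\end{proof}

Reversal replaces $\C_S$ by its opposite and reflects $\Lambda(S)$ in the first coordinate. It changes none of the spectra in our statements.

\subsection{Definition of $\K(S)$ and $\K^\circ(S)$}
A \emph{$p$-chain} is a string of morphisms $W_i:c_{i-1}\to c_i$, $1\leq i\leq p$, in $\C_S$. The $W_i$ are its \emph{layers}, their components are its \emph{pieces}, and the circles of $c_i$ are at \emph{level} $i$. The nerve $N_p(S)$ is the moduli space of $p$-chains, that is, the disjoint union of the classifying spaces of their groups of diffeomorphisms preserving orientations and layers. These diffeomorphisms may rotate and permute the circles. Under disjoint union, $N_p(S)$ is the free $E_\infty$-monoid on the space $N_p^{\rm con}(S)$ of connected chains (compare \cite{BS}). Group completion commutes with realisation, so the Barratt--Priddy--Quillen theorem gives
\[ \K(S)\simeq\big|[p]\mapsto\Sigma^\infty N_p^{\rm con}(S)_+\big|. \]
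An inner face map composes two layers. An outer face map deletes a layer and takes the sum of the components of what remains.

The chains whose composite has no closed surface as a component form a simplicial submonoid $N^\circ_\bullet(S)$. Let $B^\circ\C_S$ be its realisation and $\K^\circ(S)$ the associated spectrum. It is given by the same formula with the closed connected chains omitted. Let $F_g$ be the realisation of the simplicial space of chains $0\to c_0\to\dots\to c_p\to0$ with all $c_i$ non-empty and with composite diffeomorphic to $\Sigma_g$.

\begin{proposition}\label{closed}
For every admissible $S$ there is a cofiber sequence \eqref{closedseq}.
\end{proposition}
\begin{proof}
The quotient $\K(S)/\K^\circ(S)$ is a wedge over $g$ of suspension spectra of pointed simplicial spaces. Their non-base simplices are the chains with composite $\Sigma_g$, and an outer face is the base point unless the deleted layer is empty. Let $D_\bullet$ be the degreewise homotopy fiber of the map defining $F_g\to B\Diff^+(\Sigma_g)$; its simplices are nested proper cuts of a fixed surface. A chain with composite identified with $\Sigma_g$ consists of some empty levels, a possibly empty sequence of proper cuts, and some more empty levels. Our pointed simplicial space is therefore the pointed homotopy orbit space of $\Diff^+(\Sigma_g)$ acting on
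\[ (\Delta^0*D*\Delta^0)/(\Delta^0*D\cup D*\Delta^0). \]
The numerator is contractible and the denominator is the mapping cone of $|D|_+\to S^0$. Taking homotopy orbits gives $\Sigma C_g$.
\end{proof}

\subsection{The stable range}
We identify $Z$ with $B\C$ by \cite{GMTW}, and write $\Path(a,b)$ for paths in $Z$. The Euler characteristic extends to a bijection from $\pi_0\Path(a,b)$ to the integers congruent to $a+b$ modulo $2$. We use the theorems of Harer and Madsen--Weiss in the following form.

\begin{theorem}[\cite{Ha,MW,GMTW}]\label{stable}
Let $W:a\to b$ be connected with non-empty boundary. The map from $B\Diff_\partial(W)$ to its component of $\Path(a,b)$ is a homology isomorphism in a range of degrees that tends to infinity with the genus of $W$, independently of $a$ and $b$.
\end{theorem}

Let $E(S)$ be the homotopy fiber of $B^\circ\C_S\to Z$, an $E_\infty$-monoid. Each of its components contains a point $(a,\gamma)$ with $\gamma\in\Path(a,0)$. Such pairs are classified up to homotopy by $(a,\chi(\gamma))\in L$, and moving along a cobordism $W$ changes this invariant by $\lambda(W)$. Hence the group completion of $\pi_0E(S)$ is $L/\Lambda(S)$. We call the class of a point in this group its \emph{degree}.

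\begin{lemma}\label{criterion}
If every class in $H_i(E(S))$, $i>0$, is annihilated by some element of $\pi_0E(S)$, then $\K^\circ(S)\simeq\M_{\Lambda(S)}$ over $\M$.
\end{lemma}
\begin{proof}
Since $Z$ is connected, $B^\circ\C_S$ is the homotopy quotient of $E(S)$ by $\Omega Z$. This is the cofiber of $\Omega Z\to E(S)$ in $E_\infty$-monoids. Group completion preserves cofibers, so the spectrum of $E(S)$ is the fiber of $\K^\circ(S)\to\M$. By the group completion theorem \cite{McDS} and the hypothesis, this spectrum is $H(L/\Lambda(S))$. The connecting map $\M\to\Sigma H(L/\Lambda(S))$ is determined by its effect on $\pi_1$, because $\pi_0\M=0$. A generating loop has degree $\pm(0,2)$.
\end{proof}

\section{The Rooted Cobordism Categories}\label{sec4}

\subsection{The cofiber sequences}
Let $S$ be rooted and put $\E=\C_O$. Let $\Caps(a)$ be the space of connected morphisms $a\to0$ in $\C_S$. Every component of a morphism of $\E$ has an output, so $\Caps$ is a presheaf on $\E$. Put $\overline X=|\Caps|$, and let $X$ be the homotopy colimit of $\Caps$ over the non-empty objects.

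\begin{proposition}\label{cofiber}
There are cofiber sequences
\[ \Sigma^\infty X_+\to\K(O)\to\K^\circ(S),\qquad \Sigma^\infty\overline X_+\to\K(O)\to\K(S), \]
whose first maps send a surface to its boundary.
\end{proposition}
\begin{proof}
Let $\mathcal X$ be the category of elements defining $X$. Its objects are morphisms to $0$, so there is a simplicial map $N\mathcal X*\Delta^0\to N^\circ(S)$ sending $N\mathcal X$ into $N(O)$ and the cone point to $0$. In a connected chain, following outputs leads from every piece to the same root. Either the root is a circle at the last level, and the chain lies in $\E$, or it is a cap. A connected $p$-chain with a cap in layer $j$ is the same as a $(j-1)$-simplex of $N\mathcal X$ followed by $p-j+1$ copies of the cone point. Thus we have a degreewise equivalence
\[ \Sigma^\infty\big((N\mathcal X*\Delta^0)/(N\mathcal X\sqcup\Delta^0)\big)\to\K^\circ(S)/\K(O). \]
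The cone is contractible, which gives the first sequence. For the second, allow the empty object as well.
\end{proof}

\subsection{The non-merging cases}
Let $\U=\E(1,1)$, regarded as a category with one object. In cases (a) and (b), $\E$ is the free symmetric monoidal category on $\U$. Hence
\[ \K(O)\simeq\Sigma^\infty B\U_+,\qquad X\simeq\bigsqcup_{d\geq1}\Caps(d)_{h(\Sigma_d\wr\,\U)}. \]
In case (a) we have $\U\simeq SO(2)$, and the homotopy orbits forget the parametrisation and the order of the boundary circles. This gives row (a) of the table.

\begin{proposition}\label{caseb}
In case (b) there is an acyclic map $B\U\to Z_h$, and $X$ is homology equivalent to a disjoint union of spaces $Z_{h,d}$, one for each class $(g\bmod h,\,d)$ of caps.
\end{proposition}
\begin{proof}
The map $B\U\to Z$ lifts to $Z_h$. Choose $t\in\U$ of positive genus. All large multiples of $h$ occur as genera in $\U$, so by Theorem \ref{stable} the telescope of $\U$ along $t$, on either side, is homology equivalent to $\Omega Z_h$. Lemma \ref{ore} gives the first claim.

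Let $P(d)\subseteq\Path(d,0)$ consist of the components whose Euler characteristic is congruent modulo $2h$ to that of a cap with $d$ inputs. By Theorem \ref{stable}, the map $\Caps(d)\to P(d)$ is a homology equivalence on telescopes along $(t,\dots,t)$. Lemma \ref{ore} for $(\U^d)^{op}$ shows that $\Caps(d)_{h\U^d}\to P(d)_{h\U^d}$ is a homology equivalence on homotopy fibers over $Z_h^d$. It is therefore a homology equivalence. Its target is a union of components of $\hof(B\U^d\to Z)$, which maps acyclically to $\hof(Z_h^d\to Z)$. These components are distinguished by the Euler characteristic modulo $2h$. Now take homotopy orbits under $\Sigma_d$.
\end{proof}

In case (e), the reverse of $O$ is rooted of kind (a) or (b), so $\K(O)$ has already been described. Let $V=\E(0,1)$, and let $CV$ be its unreduced cone with the induced action of $\U$.

\begin{proposition}\label{casee}
In case (e), $\overline X$ has an exhaustive filtration which starts with $\bigsqcup_{(g,0,0)\in S}B\Diff^+(\Sigma_g)$ and has quotients
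\[ \Caps(d)_+\wedge_{h(\Sigma_d\wr\,\U)}(CV/V)^{\wedge d},\qquad d\geq1. \]
\end{proposition}
\begin{proof}
The contractible spaces $(CV)^a$ form a covariant functor on $\E$: a morphism acts through $\U$ on the given coordinates and inserts points of $V$. Filter this functor by the number of coordinates outside $V$. The first stage is $\E(0,-)$, and the $d$-th quotient is $\E(d,-)_+\wedge_{h(\Sigma_d\wr\,\U)}(CV/V)^{\wedge d}$. Now apply $\Caps\otimes_\E-$.
\end{proof}

\subsection{The merging case of genus zero}
In case (c) we identify $O$ with a suboperad of the framed little discs operad, and write $\Emb(a,\Sigma)$ for the space of oriented embeddings of $a$ discs in $\Sigma$. Presheaves on $\E$ are right $O$-modules, and $|G|$ is the relative composition product $G\circ_O*$ with the one-point algebra.

Suppose first that the disc $(0,0,1)$ is not in $O$. Then the arities of $O$ are congruent to $1$ modulo $r$, and all sufficiently large such integers occur. Let $O'$ be the framed little discs operad in all positive arities, and let
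\[ R=O'\circ_O*=\ho_{a>0}\Emb(a,\R^2). \]
This is an $O'$-algebra. The number of discs modulo $r$, which we call the \emph{weight}, identifies $\pi_0R$ with $\Z/r$.

\begin{lemma}\label{ran}
The components $R_j$ of $R$ are acyclic. Moreover, $|G|\simeq0$ for every presheaf $G$ of chain complexes supported in finitely many positive arities.
\end{lemma}
\begin{proof}
We pass to chains. Both operads project to their common unary part $\mathbb T=C_*SO(2)$. For an $O'$-algebra $A$ put $\mathsf Q(A)=\mathbb T\circ_{O'}A$, and put
\[ \mathsf Q=\mathsf Q(C_*R)\simeq\mathbb T\circ_O\Z . \]
The last expression shows that $\mathsf Q$ is concentrated in weight $1$. A module $G$ concentrated in arity $d$ is restricted from $\mathbb T$, so
\begin{equation}\label{onearity}
|G|\simeq G(d)\otimes_{\Sigma_d\wr\mathbb T}\mathsf Q^{\otimes d}.
\end{equation}

The free $O'$-algebra on a $\mathbb T$-module is the free non-unital $E_2$-algebra on its underlying complex. So $\mathsf Q(A)$ is the complex of derived $E_2$-indecomposables of $A$. Its double suspension is the reduced twofold bar construction of the augmented algebra $\Z\oplus A$ \cite[Section 13]{GKRW}. The group ring $A_0=\Z[\Z/r]$ has a unit, so $\Z\oplus A_0\cong\Z\times A_0$, and the first bar construction is already $\Z$. Hence $\mathsf Q(A_0)\simeq0$.

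Assume inductively that $H_i(R)=0$ for $0<i<n$, where $n\geq1$. Then the fiber of $C_*R\to A_0$ is $n$-connective. Compute $\mathsf Q(-)$ of this map by the monadic bar construction over $\mathbb T$-modules. The fiber is $n$-connective in every simplicial degree. Its $n$-th homology in degree $0$ is $H_n(R)$. In degree $1$ it is spanned by formal products of one class in $H_n(R)$ with classes in $H_0(R)$. It follows that $\mathsf Q$ is $n$-connective and that
\[ H_n(\mathsf Q)\cong H_n(R)/\sigma H_n(R), \]
where $\sigma\in H_0(R_1)$ is the class of a point, whose positive powers span $H_0(R)$. Since $\mathsf Q$ has weight $1$, we obtain
\begin{equation}\label{weights}
H_n(R_j)=\sigma H_n(R_{j-1})\quad\text{for } j\neq1 \text{ in }\Z/r.
\end{equation}
The presheaf defining $R_1$ contains the representable presheaf $\E(-,1)$, whose homotopy colimit is a point. The quotient is supported in finitely many arities $d\geq2$. Filtering by arity and using \eqref{onearity}, we see that the reduced chains on $R_1$ are $2n$-connective. So $H_n(R_1)=0$, and then $H_n(R)=0$ by \eqref{weights}. This completes the induction. It also shows that $\mathsf Q\simeq0$, so the second claim follows from \eqref{onearity}.
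\end{proof}

\begin{proposition}\label{casec}
In case (c), $\K(O)\simeq MTSO(2)\wedge K(\Z/r,2)$. The space $X$ is homology equivalent to the disjoint union of the spaces $\Map_d(\Sigma_g,K(\Z/r,2))_{h\Diff^+}$ over the classes $(g,\,d\bmod r)$ of caps.
\end{proposition}
\begin{proof}
Suppose first that $O$ does not contain the disc. The $E_\infty$-monoid $B\E$ is induced from the one-point $O$-algebra, and hence from the unital framed $E_2$-algebra $R_+$. By Lemma \ref{ran}, the group completion of $R_+$ is $\Z/r$. Its double delooping is $K(\Z/r,2)$, on which a pointed action of $SO(2)$ is necessarily trivial. The equivariant recognition principle \cite{SW} identifies grouplike framed $E_2$-algebras with simply connected pointed $SO(2)$-spaces. So for every connective spectrum $\mathbf F$,
\[ \Map(\K(O),\mathbf F)\simeq\Map_*\big(K(\Z/r,2),\Omega^\infty(S^{\mathbb C}\wedge\mathbf F)\big)^{hSO(2)}. \]
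This gives the first claim, because $MTSO(2)=(S^{-\mathbb C})_{hSO(2)}$ and its smash product with $K(\Z/r,2)$ is connective.

The caps in the class of $(g,d,0)$ form a subpresheaf of $a\mapsto\Emb(a,\Sigma_g)_{h\Diff^+}$, where $a>0$ and $a\equiv d$. Only finitely many arities are missing, so by Lemma \ref{ran} the two homotopy colimits are homology equivalent. The same lemma gives a homology equivalence
\[ \Emb(-,\Sigma_g)\circ_O*\simeq\Emb(-,\Sigma_g)\circ_{O'}R\to\Emb(-,\Sigma_g)\circ_{O'}\Z/r, \]
where only positive arities are used. In the category of finite unions of discs in a connected manifold, the non-empty objects and the embeddings that are surjective on components form a cofinal subcategory \cite[Section 5.5.4]{Lu}. So the last space is the factorisation homology $\int_{\Sigma_g}\Z/r$. By non-abelian Poincar\'e duality \cite[Section 5.5.6]{Lu}, this is $\Map(\Sigma_g,K(\Z/r,2))$. These maps are equivariant and take weight to degree, which proves the second claim.

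If $O$ contains the disc, then it contains all types $(0,m,1)$ and $r=1$. The object $0$ is initial in $\E$, so $\K(O)\simeq0$. The category of non-empty unions of discs in $\Sigma_g$ is contractible, by the same cofinality statement. Hence $X$ is a union of spaces $B\Diff^+(\Sigma_g)$, one for each genus of caps, as claimed.
\end{proof}

\subsection{The merging case of positive genus}
In case (d), the group $\Lambda=\Lambda(O)$ is generated by through types, since a type without inputs can be glued to one with $m\geq2$. Choose through types $s_1,\dots,s_q\in O$ that generate it. Gluing them in a row gives a morphism $t:1\sqcup y\to1$ of positive genus, with $y\geq1$ and $\lambda(t)=\sum\lambda(s_i)$.

Let $G$ be either $\Caps$ or $\Op=\E(-,1)$. For a finite set $I$ of circles put $G_I(a)=G(a\sqcup I)$. Glue a copy of $t$ to each circle of $I$, and take its first input as the new circle of $I$. This gives a map $G_I\to G_Is$, where $s$ adds $|I|y$ circles.

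\begin{lemma}\label{telescopes}
We have $\K(O)\simeq\M_\Lambda$. If $I$ is non-empty, then $\lambda$ induces a homology equivalence from $|G_I|_\infty$ to the discrete set of classes in $L/\Lambda$ of the non-closed types in $G$. In particular, $|\Op_I|_\infty$ is acyclic.
\end{lemma}
\begin{proof}
Let $c\in\{0,1\}$ be the target of the cobordisms in $G$. Let $G'(a)\subseteq\Path(a\sqcup I,c)$ consist of the components for which $(a+|I|-c,\chi)$ lies in one of the classes in the statement. We claim that $G_I\to G'$ satisfies the hypothesis of Lemma \ref{shift}. For a type $u$ in $G$, any element of $\lambda(u)+\Lambda$ has the form $\lambda(u)+\sum k_i\lambda(s_i)$ with all $k_i\geq0$ after we add a large multiple of $\lambda(t)$. It is then realised by gluing copies of the $s_i$ to inputs of $u$. A connected surface is determined by its boundary and Euler characteristic, so the map of telescopes is bijective on components. Since $t$ increases the genus, Theorem \ref{stable} proves the claim.

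Translation in the connected infinite loop space $Z$ identifies $|\Path(-\sqcup I,c)|$ with $E=E(O)$. Under this identification, gluing $t$ becomes addition of the point $[t]\in E$ with invariant $\lambda(t)$. Since $y\geq1$, every element of $\pi_0E$ divides a power of $[t]$. So the telescope $E[t^{-1}]$ has the homology of the group completion of $E$: its components are indexed by $L/\Lambda$ and all have the same homology. We have shown that $|G_I|_\infty$ is homology equivalent to a union of these components, one for each class in the statement.

Now repeat this argument for $\Op$ itself, with the map $W\mapsto t\circ(W\sqcup y)$ that glues $t$ to the output. As $|\Op|\simeq*$, one component of $E[t^{-1}]$ is acyclic. Hence all of them are. This proves the second assertion, and the first follows from Lemma \ref{criterion}.
\end{proof}

\begin{proposition}\label{cased}
In case (d), $\lambda$ induces a homology equivalence from $X$ to the set of classes of caps in $L/\Lambda$.
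\end{proposition}
\begin{proof}
A morphism $a\to a'$ of $\E$ induces a function $\pi_0a\to\pi_0a'$. For a non-empty finite set $I$, let $\E^I$ be the category of pairs $(a,\phi:I\to\pi_0a)$, and let $X^I$ be the homotopy colimit of $\Caps$ over it. The simplicial set $[p]\mapsto(\pi_0a)^{p+1}$ is contractible when $a$ is non-empty. Thus $X\simeq|[p]\mapsto X^{[p]}|$, and it is enough to prove the assertion for each $X^I$.

Regard $b\sqcup I$ as an object of $\E^I$, and define a covariant functor on $\E^I$ by
\[ P(a,\phi)=\ho_{b\in\E^{op}}\E^I\big(b\sqcup I,(a,\phi)\big). \]
Then $\Caps\otimes_{\E^I}P\simeq|\Caps_I|$. Gluing $t$ to the circles of $I$ gives a self-map of $P$, and its telescope satisfies $\Caps\otimes_{\E^I}P_\infty\simeq|\Caps_I|_\infty$. A morphism to $a$ in $\E$ is a disjoint union of morphisms to the circles of $a$. Hence
\[ P(a,\phi)\simeq\prod_{c\in\pi_0a}|\Op_{\phi^{-1}(c)}|, \]
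compatibly with the self-maps. A factor with $\phi^{-1}(c)$ empty is contractible, and the other factors have acyclic telescopes by Lemma \ref{telescopes}. So $P_\infty\to*$ is an objectwise homology equivalence. It follows that $|\Caps_I|_\infty\to X^I$ is a homology equivalence, and Lemma \ref{telescopes} completes the proof.
\end{proof}

A homology equivalence induces an equivalence of suspension spectra. The propositions of this section therefore give the following result.

\begin{theorem}\label{rooted}
Let $S$ be rooted. In cases (a)--(d) there is a cofiber sequence \eqref{mainrooted} with the terms listed in the table. In case (e) there is a cofiber sequence $\Sigma^\infty\overline X_+\to\K(O)\to\K(S)$, where $\K(O)$ is given by case (a) or (b) for the reverse of $O$, and $\overline X$ is described in Proposition \ref{casee}.
\end{theorem}

\section{The Linear Cobordism Categories}\label{sec5}

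\subsection{Rows of surfaces}
In this subsection, $S$ is any admissible set whose types have $m+n\leq2$. The pieces of a connected non-closed chain then form a row. Let $\K_2\to\K^\circ(S)$ be the subspectrum given by the chains whose composite has two boundary circles, including the $0$-chains. Let $\K_1$ be the quotient. Choosing a direction along each row gives a spectrum $\widetilde\K_2$ with an involution, whose homotopy orbits are $\K_2$. Rows with one boundary circle are always directed towards that circle.

Give a circle in a directed row the sign $+$ if the direction crosses it towards the higher levels, and the sign $-$ otherwise. Let $\mathcal A$ be the category with objects $+$ and $-$ whose morphisms are the directed connected surfaces in $S$ with two boundary circles. Thus the endomorphisms are of through type, the morphisms $+\to-$ have types $(g,2,0)$, and the morphisms $-\to+$ have types $(g,0,2)$. The surfaces with one boundary circle form a covariant functor $F$ on $\mathcal A$, where $F(+)$ consists of the types $(g,0,1)$ and $F(-)$ of the types $(g,1,0)$.

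\begin{lemma}\label{rows}
There are isomorphisms, natural for inclusions of sets $S$,
\[ H_*(\widetilde\K_2)\cong H_*(B\mathcal A),\qquad H_*(\K_1)\cong H_{*-1}(\ho_{\mathcal A}F). \]
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the category of non-empty finite sequences of signs and monotone sign-preserving maps. It is the category of simplices of the contractible simplicial set $[k]\mapsto\{\pm\}^{k+1}$. The moduli spaces of rows of surfaces with given signs form a presheaf $A$ on $\mathcal I$, and $|A|\simeq B\mathcal A$.

The \emph{walk} $w$ of a directed $p$-chain is the list of the levels and signs of its circles. If $\epsilon(w)$ is its list of signs, then the chains with walk $w$ form the space $A(\epsilon(w))$. So $H_*(\widetilde\K_2)$ is the homology of
\[ \Phi(A)=\Big|[p]\mapsto\bigoplus_wC_*A(\epsilon(w))\Big|. \]
The simplicial operators compose adjacent pieces, insert cylinders and restrict to subrows. They are sums of maps induced by morphisms of $\mathcal I$ that depend only on $w$. Hence $\Phi$ is defined for all presheaves on $\mathcal I$ and preserves homotopy colimits.

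We compute it on the presheaf represented by $(\epsilon_0,\dots,\epsilon_k)$. Consider a formal row with circles $0,\dots,k$ and pieces $v_1,\dots,v_k$. Order the pieces by $v_i<v_{i+1}$ if $\epsilon_i=+$, and by $v_i>v_{i+1}$ otherwise. In degree $p$, a basis element is a subrow together with a monotone map from its set $V$ of pieces to the set of layers $\{1,\dots,p\}$. Indeed, such a map determines the walk: adjacent pieces in the same layer are composed, and the gaps are filled by cylinders.

Filter by the size of $V$. A subrow without pieces contributes $\Z$ in degree $0$. Any other subrow contributes the reduced chains of
\[ \{f:V\to[0,1]\text{ monotone}\}\big/\{f\text{ takes the value $0$ or $1$}\}. \]
This is a circle if $|V|=1$. If $|V|\geq2$, choose a minimal element $v$, which is then not maximal. Scaling $f(v)$ to zero contracts the quotient; this is well defined because $f(v)=1$ forces another value to be $1$. What remains is a complex $\Z^k\to\Z^{k+1}$ in which the boundary of a piece is a signed sum of its two circles. Its homology is $\Z$ in degree $0$, generated by any circle. So $\Phi$ sends all maps of representables to equivalences. Since $B\mathcal I$ is contractible, $\Phi$ is constant on representables, and therefore $\Phi(A)\simeq C_*|A|$ naturally in $A$.

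For $\K_1$, use the presheaf of rows that begin with a piece $v_0$ having one boundary circle. Its homotopy colimit is $\ho_{\mathcal A}F$. The outer faces now retain only the component containing $v_0$. In the computation on representables, only the subrows $v_0,\dots,v_j$ occur, and only $j=0$ contributes. Recording the layer of $v_0$ is thus a natural equivalence to the reduced chains of $\Delta^1/\partial\Delta^1$. The second isomorphism follows.
\end{proof}

\subsection{The positive boundary subcategory}

\begin{theorem}\label{linear}
If $S$ is linear, then $\K(S^{\rm in})\to\K^\circ(S)$ is an equivalence.
\end{theorem}
\begin{proof}
Let $\mathcal A^{\rm in}$ and $F^{\rm in}$ be associated with $S^{\rm in}$. By Lemma \ref{rows}, it suffices to show that $B\mathcal A^{\rm in}\to B\mathcal A$ and $\ho F^{\rm in}\to\ho F$ are homology equivalences. The two categories have the same morphisms with target $-$, and $F^{\rm in}(-)=F(-)$.

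Let $h$ be the greatest common divisor of the genera of the through types. If $(g,2,0)$ and $(g',0,2)$ are in $S$, then so is $(g+g',1,1)$. If $h=0$, it follows that all morphisms of $\mathcal A$ are annuli, so that $\mathcal A$ is a groupoid. In this case put $Y=B\mathcal A$ and let $t$ be the identity of $-$. If $h>0$, regard a directed surface as a cobordism from its first circle to its last. The resulting map $B\mathcal A\to Z$ lifts to $Y=Z_h$, since every loop has total genus divisible by $h$. Let $t$ be an endomorphism of $-$ of positive genus.

In both cases, for each sign $\epsilon$, the telescope along $t$ of the space of morphisms from $\epsilon$ to the object $-$ is homology equivalent to the corresponding path space of $Y$. For $h>0$ this is Theorem \ref{stable}. Apply Lemma \ref{ore} to both categories. It shows that $B\mathcal A^{\rm in}$ and $B\mathcal A$ have acyclic homotopy fibers over $Y$, and that the homotopy fibers of $\ho F^{\rm in}$ and $\ho F$ are compatibly homology equivalent to the telescope of $F(-)$. So both maps are homology equivalences on fibers over $Y$, and hence homology equivalences.
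\end{proof}

\section{The Branched Cobordism Categories}\label{sec6}

\subsection{Large connected surfaces}
Let $S$ be branched and put $\Lambda=\Lambda(S)$. Fix $s_1\in S$ with $m,n\geq2$. Gluing any non-closed type to $s_1$ along one circle gives a through type. So we may choose through types $s_1,\dots,s_q$ that generate $\Lambda$. Put
\[ \theta=\sum\lambda(s_i),\qquad \nu=\max n(s_i)\geq2. \]
After reversing $S$ if necessary, we may assume that the first coordinate of $\theta$ is non-negative.

\begin{lemma}\label{large}
Suppose that $m,n\geq\nu$ and that $(m-n,e)=\sum k_i\lambda(s_i)$ with all $k_i\geq n$. Then $\C_S$ contains a connected cobordism $m\to n$ of Euler characteristic $e$.
\end{lemma}
\begin{proof}
Start with $n$ cylinders. Attach $k_i$ copies of each $s_i$, one at a time, gluing all outputs of the new piece to existing inputs. Use the types with $m(s_i)\geq n(s_i)$ first. The number of inputs then never falls below $\min(m,n)\geq\nu$, so every step is possible. After the first step, glue one output to the component containing the previous pieces, and as many of the others as possible to unused cylinders. Each copy of $s_1$ uses at least one cylinder as long as any remain. So the result is connected.
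\end{proof}

\subsection{Marked chains}
Let $\mathcal B_p$ be the moduli space of chains in $N_p^\circ(S)$ together with a set of \emph{marked} pieces. A component of a composite is marked if it contains a marked piece, and degeneracies insert unmarked cylinders. This defines a simplicial space over $N^\circ_\bullet(S)$. The next lemma is where the absence of closed components is used.

\begin{lemma}\label{marks}
The map $|\mathcal B|\to B^\circ\C_S$ is acyclic.
\end{lemma}
\begin{proof}
Let $\sigma$ be a $p$-chain in $N^\circ_p(S)$, with composites $W_{ij}:c_i\to c_j$, where $W_{ii}$ is the cylinder on $c_i$. Then $\mathcal B_\sigma$ is the nerve of a finite category with objects $0,\dots,p$. We record a morphism $i\to j$, for $i\leq j$, by the union $U\subseteq W_{ij}$ of its unmarked components. By Lemma \ref{simplices}, it suffices to show that this category is acyclic.

Its homology is $\mathrm{Tor}$ of the two constant modules over its category ring. Define a new basis of this ring by M\"obius inversion, $[U]=\sum_{V\subseteq U}\langle V\rangle$, where $V$ runs over unions of components. For composable morphisms, the product is
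\[ \langle V'\rangle\langle V\rangle=\begin{cases}\langle V'\cup V\rangle&\text{if }\partial_{\rm out}V=\partial_{\rm in}V',\\0&\text{otherwise.}\end{cases} \]
Indeed, summing this rule over $V\subseteq U$ and $V'\subseteq U'$ gives $[U'][U]=[U'\circ U]$. The element $\langle V\rangle$ acts as zero on the constant modules unless $V$ is empty.

The elements $\langle V\rangle$ with $V\subseteq W_{ii}$, $0\leq i\leq p$, are orthogonal idempotents with sum $1$. They span a product of copies of $\Z$, over which the ring and the constant modules are projective. So $\mathrm{Tor}$ is computed by the bar complex relative to this subring. A basis element of that complex is a sequence $i_0\leq\dots\leq i_l$ with unions of components $V_k\subseteq W_{i_{k-1}i_k}$ whose boundaries match and are empty at both ends. The union of the $V_k$ is then a closed surface, so it is empty. The complex is therefore the chain complex of the nerve of $\{0<\dots<p\}$, which is acyclic.
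\end{proof}

\subsection{Replacing the marked pieces}
Write $W^{\rm m}$ and $W^{\rm u}$ for the marked and unmarked parts of a cobordism. Let $\mathcal R_p$ be the moduli space of the following data:
\begin{itemize}
\item a marked chain in $\mathcal B_p$, with layers $W_i:c_{i-1}\to c_i$;
\item integers $x_0,\dots,x_p\geq\nu$, regarded as unions of parametrised circles;
\item for each layer, a connected morphism of $\C_S$
\[ G_i:x_{i-1}\sqcup\partial_{\rm in}W_i^{\rm m}\to x_i\sqcup\partial_{\rm out}W_i^{\rm m}. \]
If $W_i^{\rm m}$ is empty and $x_{i-1}=x_i$, we also allow $G_i$ to be a formal identity.
\end{itemize}
Let $\pi$ denote the underlying chain, and let $\rho$ be the chain with layers $G_i\sqcup W_i^{\rm u}$.

Compose two adjacent layers of $\rho$. Unless both $G_i$ and $G_{i+1}$ are identities, they lie in one component, since $x_i>0$. This component also contains every unmarked piece that belongs to a marked component of $W_{i+1}W_i$. The other components are exactly the unmarked components of $W_{i+1}W_i$. We take the distinguished component as the new $G$; the composite of two identities is an identity. This defines the inner faces of a simplicial space $\mathcal R$ over $\mathcal B$, with simplicial maps
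\[ \pi,\rho:\mathcal R\to N^\circ(S). \]

Let $\mathcal R'\subseteq\mathcal R$ be the semi-simplicial subspace where all pieces are marked and no $G_i$ is an identity. Then $\rho$ maps $\mathcal R'$ to the nerve of the subcategory $\mathcal D\subseteq\C_S$ whose objects have at least $\nu$ circles and whose morphisms are connected or invertible.

Consider the difference $\delta=\rho-\pi:|\mathcal R|\to Z$. It sends a vertex $(x,c)$ to $x$. A point $(x,c,\gamma)$ of its homotopy fiber, with $\gamma\in\Path(x,0)$, has a degree $(x,\chi(\gamma))\in L/\Lambda$. The degree is locally constant, since an edge changes this pair by $\lambda(G)-\lambda(W^{\rm m})\in\Lambda$. Fix $\gamma_0\in\Path(\nu,0)$. Let $\widetilde R$ be the part of $\hof(\delta)$ of degree $(\nu,\chi(\gamma_0))$, and let $\widetilde R'$ be its pullback to $|\mathcal R'|$.

\begin{lemma}\label{replace}
The maps $\pi:\widetilde R\to B^\circ\C_S$ and $\pi:\widetilde R'\to B^\circ\C_S$ are acyclic. Every component of $\hof(B\mathcal D\to Z)$ is acyclic.
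\end{lemma}
\begin{proof}
For a simplex $\sigma$ of $\mathcal B$, the pullback $\mathcal R_\sigma$ is the nerve of a category with objects $(i,x)$. Its morphisms $(i,x)\to(j,x')$, for $i\leq j$, are the possible surfaces $G$ for the marked cobordism $W_{ij}$, with their boundary fixed. By Lemma \ref{large} and the assumption on $\theta$, there is a sequence
\[ \cdots\to(0,y_2)\to(0,y_1)\to(0,y_0),\qquad y_0=\nu, \]
of connected surfaces whose invariants $\lambda$ are positive multiples of $\theta$. Let $l_k\theta$ be the invariant of the composite from $y_k$ to $y_0$, so that $l_k\to\infty$. Consider the map induced by $\delta$,
\begin{equation}\label{compare}
\ho_k\mathcal R_\sigma\big((0,y_k),(j,x)\big)\to\Path(\nu,x).
\end{equation}
On the moduli space of a connected surface $G$, it is the map of Theorem \ref{stable} followed by translations by fixed paths. If $G$ occurs at stage $k$, the Euler characteristic $e$ of its image satisfies
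\[ \lambda(G)=\lambda(W^{\rm m}_{0j})+l_k\theta+(\nu-x,e). \]
So only the components with $(\nu-x,e)\in\Lambda$ are reached. Conversely, each of them is reached for large $k$ by Lemma \ref{large}, because the number of outputs of $G$ does not depend on $k$. At a given stage, $e$ determines the type of $G$. Each step of the sequence increases the genus of $G$, since it attaches a connected surface along at least two circles. An identity becomes a connected surface after one step.

By Theorem \ref{stable}, \eqref{compare} is thus a homology equivalence onto the components with $(\nu-x,e)\in\Lambda$. Morphisms act bijectively on these sets of components. Lemma \ref{ore}, for the opposite category, shows that the pullback of $\widetilde R$ to $|\mathcal R_\sigma|$ is acyclic. Hence $\widetilde R\to|\mathcal B|$ is acyclic by Lemma \ref{simplices}, and $\widetilde R\to B^\circ\C_S$ is acyclic by Lemma \ref{marks}.

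For a simplex $\sigma$ of $N^\circ(S)$, the pullback $\mathcal R'_\sigma$ is the nerve of a non-unital category. Its morphisms $(i,x)\to(j,x')$, for $i\leq j$, are the connected morphisms $x\sqcup c_i\to x'\sqcup c_j$ of $\C_S$. Adjoining identities does not change its realisation \cite[Section 3]{ERW}. The preceding argument now applies with $W^{\rm m}=W$ and with a sequence of connected surfaces $y_{k+1}\sqcup c_0\to y_k\sqcup c_0$. So $\widetilde R'\to B^\circ\C_S$ is acyclic.

Finally, the same argument applies to $\mathcal D$, with $W$ empty and any $y_0\geq\nu$. It shows that the component of any point $(y_0,\gamma)$ of $\hof(B\mathcal D\to Z)$ is acyclic.
\end{proof}

\subsection{The homotopy type}

\begin{theorem}\label{branched}
If $S$ is branched, then $\K^\circ(S)\simeq\M_{\Lambda(S)}$ and
\[ \K(S)\simeq\M_{\Lambda(S)}\vee\bigvee_{(g,0,0)\in S}\Sigma^{\infty+1}C_g . \]
\end{theorem}
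\begin{proof}
Put $E=E(S)$. Let $\widehat R$ and $\widehat R'$ be the base changes along $E\to B^\circ\C_S$ of the two maps $\pi$ of Lemma \ref{replace}. Both project to $E$ by homology equivalences, so $\widehat R'\to\widehat R$ is a homology equivalence.

On $\widehat R$, both $\delta$ and $\pi$ are equipped with nullhomotopies as maps to $Z$. Hence so is $\rho=\delta+\pi$, and $\rho$ lifts to a map $\widehat\rho:\widehat R\to E$. Its restriction to $\widehat R'$ factors through $\hof(B\mathcal D\to Z)$. By Lemma \ref{replace}, $\widehat\rho$ therefore vanishes on homology in positive degrees.

There is a simplicial section of $\pi$ that marks nothing and takes all $x_i=\nu$ and all $G_i$ to be identities. On this section $\delta$ is constant with value $\nu$. So the path $\gamma_0$ gives a map $\iota:E\to\widehat R$, and $\widehat\rho\,\iota$ is addition of the point $(\nu,\gamma_0)$. This point thus annihilates $H_i(E)$ for all $i>0$. Lemma \ref{criterion} gives the first assertion.

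It remains to split \eqref{closedseq}. A closed surface with $\lambda\notin\Lambda$ cannot be cut in $\C_S$. Its connected chains form a simplicial wedge summand, and removing its type leaves $S$ admissible. So we may assume that $\lambda(S)\subseteq\Lambda$. The degree is then also defined on $\hof(B\C_S\to Z)$. As in the proof of Lemma \ref{criterion}, the fiber $\mathbf F$ of $\K(S)\to\M$ is connective with $\pi_0\mathbf F=L/\Lambda$. Let $\K'$ be the pushout of $\mathbf F\to\K(S)$ along the truncation $\mathbf F\to H(L/\Lambda)$. The composite $\K^\circ(S)\to\K(S)\to\K'$ is an equivalence on fibers over $\M$, and hence an equivalence. This gives the required retraction.
\end{proof}

\begin{remark} (homotopy groups) The definition of $\M_\Lambda$ gives $\pi_0\M_\Lambda\cong\Z/\mathrm{pr}_1(\Lambda)$, $\pi_1\M_\Lambda\cong\{k\in\Z:(0,2k)\in\Lambda\}$, and $\pi_i\M_\Lambda\cong\pi_{i-1}MTSO(2)$ for $i\geq2$. So all branched categories without closed surfaces have the same homotopy groups above degree one after group completion.
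\end{remark}

\end{document}
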